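# Deciding Equivalence of Frugal Imperative Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that equivalence is decidable for while programs with variables, uninterpreted operations, and deterministic or probabilistic guards, provided that the programs are *frugal*: the values they compute twice, and the values they compute in vain, form only chains of bounded length. Variables may be overwritten, reused and tested any number of times. This solves Paterson's equivalence problem for liberal schemes in the case of bounded waste. The proof shows that a computation has one register allocation valid for all of its schedules, and that polylogarithmically many abstract values suffice to separate two programs.

## 1 Introduction

**Algebras of programs.** Guarded Kleene algebra with tests (GKAT) decides whether two while programs are equivalent, as long as their assignments are opaque actions [25]. Bonchi, Di Lavore, Román and Staton [4] give assignments their structure back. They interpret a guarded command language with variables in imperative categories, such as partial functions and subprobability kernels, and derive laws that depend on which variables a command reads and writes. Their results concern soundness. We ask for the counterpart of the decision procedure: can one decide whether two programs are equal in every interpretation of their operations?

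**Program schemes.** For partial functions, this is the classical equivalence problem for program schemes, which is undecidable [17]. The proof uses two variables that run through the same values at different speeds. Paterson [21] called a scheme *liberal* if it never computes a term twice. To our knowledge, the equivalence problem for liberal schemes has been open since his thesis of 1967. It contains the equivalence problem for deterministic multitape automata, which was itself open until 1991 [13].

**Frugal programs.** Consider a nested loop with a temporary variable $u$.

$$
\mathsf{while}\ p(x)\ \mathsf{do}\ \big(u\gets g(x);\ \mathsf{while}\ q(u)\ \mathsf{do}\ (y\gets k(y,u,e(z));\ u\gets h(u));\ x\gets f(x)\big) \tag{1}
$$

It recomputes $e(z)$, and it discards the last value of $u$ in each round. Neither loss accumulates: no repeated term is built on another repeated term, and no discarded term on another discarded term. We call a program *frugal* if both kinds of chain have bounded length.

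**Theorem 1.1.** *Equivalence of frugal programs is decidable. Each guard generator may be declared deterministic, total, both or neither, or be a coin with rational bias.*

When all guards are deterministic, this decides equality in the category $\mathsf{Par}$ of partial functions. In general, it decides equality in the category $\mathsf{Stoch}_\le$ of subprobability kernels.

The bound on recomputation cannot be dropped (Remark 6.4). We do not know whether the bound on waste can be dropped, so Paterson's problem is not settled in full.

**Outputs as traces.** If every assignment updates a variable in place, a run can be read as a Mazurkiewicz trace, and the methods for multitape automata apply. Overwriting destroys this reading. Two programs may build the same output in different orders and in different variables, and the choice may depend on tests.

We show that the output itself has an allocation to boundedly many registers that every run respects. This does not account for tests, since a program may keep and test a value long after its last use. For tests, we replace values by abstract names, and show that $O(\log^2 n)$ names suffice for an output of size $n$. A least counterexample then satisfies an inequality $n\le C(\log n)^C$, which bounds $n$.

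### 1.1 Contributions and synopsis

Section 2 defines frugal programs and reduces them to liberal ones. Section 3 turns equivalence into a zero test for a weighted automaton. Section 4 proves the allocation theorem (Theorem 4.4), and Section 5 the bound on names (Theorem 5.2). Section 6 combines them to show that inequivalent programs differ on an output of quasilinear size (Theorem 6.2), and derives Theorem 1.1.

### 1.2 Related work

**Program schemes.** Equivalence is known to be decidable for Ianov schemes [14], progressive schemes [21], and the schemes that encode multitape automata [17, 13]. All of these are frugal. It is also decidable for schemes with nonintersecting loops [16], for through schemes [24], and for classes of schemes in which each symbol occurs only once [15, 6]. These results impose different restrictions, and we do not claim to subsume them. See [7] for a survey. They all concern deterministic guards.

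Our bound on recomputation resembles the memoizing condition of Mathur, Madhusudan and Viswanathan [18], who decide safety properties. Lemma 2.5 follows their use of ghost variables.

**Algebras of programs.** Probabilistic GKAT [23] has opaque actions, and CF-GKAT [26] adds indicator variables with finitely many values. Schematic Kleene algebra with tests [1] has full assignments, and so inherits the undecidability of schemes.

**Automata and algebraic complexity.** We use the division ring argument of Harju and Karhumäki [13], in the form for traces due to Varricchio [27]. Encoding bounded executions as traces is familiar from communicating automata [12], where the channels are given. Here the registers have to be found. Section 5 combines Nisan's rank method [20], the disjointness pattern of Bollobás's set pairs [3], and a halving recursion like those used for read-once branching programs [11].

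## 2 Frugal programs

This section fixes the language and removes bounded recomputation.

### 2.1 Programs and their semantics

Fix variables $x_1,\dots,x_N$, a finite set $F$ of expression generators and a finite set $B$ of guard generators. Each generator has an arity.

**Definition 2.1.** A *program* is a finite flowchart with a start location. Its instructions are:

- copies $x_i\gets x_j$;
- assignments $x_i\gets f(x_{j_1},\dots,x_{j_k})$;
- tests $b(x_{j_1},\dots,x_{j_k})$, with a left and a right successor;
- $\mathsf{halt}$ and $\mathsf{abort}$.

Every command of the monoidal guarded command language [4] that uses no states and no command generators translates to a program. Nested expressions are flattened with auxiliary variables, which are overwritten by $x_1$ before halting. Guard and predicate combinators become control flow. A predicate generator becomes a test whose right branch aborts.

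A guard returns a point of the triangle $\{(p_L,p_R)\mid p_L,p_R\ge0,\ p_L+p_R\le1\}$. Each $b\in B$ is declared with a *range* $\Delta_b$, which is one of:

- the whole triangle;
- the edge $p_L+p_R=1$, for a total guard;
- the three vertices, for a deterministic guard;
- the two vertices of that edge, for a total deterministic guard;
- a single rational point, for a coin.

An *interpretation* consists of a set $X$, a function $X^k\to X$ for each $k$-ary $f\in F$, and a function $X^k\to\Delta_b$ for each $k$-ary $b\in B$. A program then denotes a morphism $X^N\to X^N$ of $\mathsf{Stoch}_\le$, which gives each final store the total probability of the halting paths leading to it. Two programs are *equivalent* if their denotations agree in every interpretation.

Let $\mathbb T$ be the set of terms over $F$ and the *inputs* $x_1,\dots,x_N$. The *arguments* of a term are its immediate subterms. A path from the start location acts on a store in $\mathbb T^N$, initially $(x_1,\dots,x_N)$, and each assignment *computes* a term.

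An *atom* is an expression $b(t_1,\dots,t_k)$ with $t_i\in\mathbb T$. A *valuation* $\omega$ gives each such atom a point of $\Delta_b$. Write $P_\omega(\bar t)$ for the probability under $\omega$ that $P$ halts with store $\bar t$, its *output*.

**Lemma 2.2.** *Programs $P$ and $P'$ are equivalent if and only if $P_\omega=P'_\omega$ for all valuations $\omega$.*

*Proof.* Every valuation makes $\mathbb T$ an interpretation. Conversely, an interpretation and an initial store determine an evaluation map $\mathbb T\to X$. Pulling the guards back along it gives a valuation $\omega$, and the denotation of $P$ at that store is the image of $P_\omega$. ∎

The same proof applies to measurable interpretations on standard Borel spaces.

### 2.2 Rework and waste

An *execution* is a finite path from the start location that has positive probability under some valuation. A *chain* is a sequence of terms, each an argument of the next.

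**Definition 2.3.** A term is *repeated* in an execution if it is computed at least twice. It is *wasted* in a halting execution if it is computed but is not a subterm of the output.

A program has *rework at most* $\delta$ if no execution has a chain of $\delta+1$ repeated terms. It has *waste at most* $\delta$ if no halting execution has a chain of $\delta+1$ wasted terms. It is *frugal* if both hold for some $\delta$, and *liberal* if it has rework $0$.

**Example 2.4.** Loop-free programs are frugal. Program (1) has rework and waste at most $1$. If $k(y,u,e(z))$ is replaced by $k(y)$, the values of $u$ form arbitrarily long wasted chains, and the program is no longer frugal.

Two classes of copy-free programs are liberal with waste $0$. In a *progressive* program, each assignment reads the variable written by the previous one. In a *conservative* program, each assignment reads the variable that it writes.

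**Lemma 2.5.** *From $P$ and $\delta$ one can construct a program $P^\delta$ with additional variables such that:*

1. *$P^\delta$ performs the same tests on the same terms as $P$, and computes the same set of terms;*
2. *$P^\delta$ outputs $(\bar t,t_1,\dots,t_1)$ where $P$ outputs $\bar t$;*
3. *$P^\delta$ is liberal if $P$ has rework at most $\delta$.*

*The number of variables of $P^\delta$, and the factor by which its size exceeds that of $P$, depend only on $N,F,\delta$.*

*Proof.* The program $P^\delta$ simulates $P$ and keeps a cache of entries in the additional variables. Its control remembers which entry each variable of $P$ holds; these entries are *stored*. For some entries it also remembers a *record*: the generator and the argument entries from which the entry was computed.

To simulate an assignment, $P^\delta$ looks for an entry with the required record. If there is one, it makes a copy. Otherwise it computes a new entry with that record.

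Give height $0$ to stored entries. Any other entry with a record has height one more than the largest height of its arguments, or height $1$ if it has none. The remaining entries have infinite height. After each step, $P^\delta$ drops the entries of height above $\delta$, and all records that mention them. Distinct entries have distinct records, so the cache has bounded size and the control is finite. Before halting, $P^\delta$ overwrites the additional variables with $x_1$. This gives (1) and (2).

For (3), fix an execution of $P$. Call a term *pending* at some moment if it has been computed and will be computed again. Each argument of a pending term is either stored or pending, because it must be in the store when that term is next computed. Chains of pending terms have length at most $\delta$. By induction on time, every pending term therefore has an entry with a record, of height at most $\delta$, and is not dropped. So every recomputation is replaced by a copy. ∎

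## 3 Term automata

This section moves all reasoning about guards into the weights of an automaton.

Fix a finite set of *weight symbols* with arities. For a set $S$, take an indeterminate $z(\bar s)$ for each weight symbol $z$ and each tuple $\bar s$ over $S$ of the right length. Let $\mathcal R(S)$ be the ring of rational functions over $\mathbb Q$ in these indeterminates that can be written with a denominator of nonzero constant term. It is an integral domain. Every function $\nu\colon S\to S'$ induces a ring homomorphism $r\mapsto r^\nu$ from $\mathcal R(S)$ to $\mathcal R(S')$.

**Definition 3.1.** A *step* is a simultaneous copy $x_i\gets x_{\pi(i)}$, for $i\le N$, followed by one assignment. A *term automaton* has:

- finitely many states, one of them initial;
- transitions, each labelled by a step and a weight in $\mathcal R(\{x_1,\dots,x_N\})$;
- final transitions, each labelled by a simultaneous copy and such a weight.

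A *run* is a path from the initial state that ends with a final transition. It acts on the store as a program does. Each transition evaluates its weight on the store that it finds, and the weight of the run is the product in $\mathcal R(\mathbb T)$. Liberality and waste are defined as before, with runs in place of executions.

For a store $\bar t$, let $G(\bar t)$ consist of the inputs and all subterms of $\bar t$. Its members other than the inputs are *nodes*. The *size* of $\bar t$ is its number of nodes. Let $G_\delta(\bar t)$ be the set of terms obtained from $G(\bar t)$ by at most $\delta$ nested applications of generators.

Write $h(n)$ for the number of terms of depth at most $\delta$ over $F$ and $n+N$ leaf symbols. This is a polynomial in $n$, and $|G_\delta(\bar t)|\le h(n)$ when $\bar t$ has size $n$.

Suppose that $\mathcal A$ is liberal with waste at most $\delta$. A run with output $\bar t$ computes distinct members of $G_\delta(\bar t)$, so it has at most $h(n)$ steps. The sum $\mathcal A(\bar t)$ of the weights of these runs is therefore finite and computable.

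**Proposition 3.2.** *From liberal programs $P,P'$ with waste at most $\delta$, one can construct a liberal term automaton $\mathcal A$ with waste at most $\delta$ such that, for every $\bar t$,*

$$\mathcal A(\bar t)=0\quad\Longleftrightarrow\quad P_\omega(\bar t)=P'_\omega(\bar t)\ \text{ for all }\omega .$$

*For fixed $N$ and $B$, its number of states is linear in the sizes of the programs.*

*Proof.* Each range $\Delta_b$ is a disjoint union of *faces*: points, open edges and possibly the open triangle. The outcomes of positive probability are constant on a face. Parametrise each face affinely, with rational coefficients, by an open neighbourhood of $0$ in $\mathbb R^0$, $\mathbb R^1$ or $\mathbb R^2$.

For each atom $a$ and each face $\varphi$ of its range, take indeterminates for these *coordinates*, and a *selector* $s_\varphi(a)$. The selectors of $a$ are indeterminates, except for one, which is defined by $\sum_\varphi s_\varphi(a)=1$.

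*Construction.* We first build an automaton for $P$. Call an atom *current* if its arguments are in the store. A current atom is *new* if it contains the term just computed as an argument; at the start, all current atoms are new. A state remembers a location, which variables hold equal terms, and a face for each current atom that is not new.

A transition first chooses faces for the new atoms, and multiplies by their selectors. It then follows tests and copies up to the next assignment or $\mathsf{halt}$. This phase is a finite Markov chain on pairs of a location and a simultaneous copy. Its graph is determined by the faces.

Delete the chain states from which no such exit is reachable. The remaining transient matrix $E$ has $I-E$ invertible throughout the product of the faces. Hence the probability of each exit is a rational function of the coordinates, regular on that product and in particular at $0$. For each reachable exit we add a transition, multiplying by this function.

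*Runs are executions.* As long as no term has been repeated, a term that leaves the store does not return. Each atom is then new at most once, so the chosen faces are consistent. A valuation in these faces gives positive probability to a path that follows the run up to and including its next assignment. Since $P$ is liberal, that assignment repeats no term. By induction, every run follows an execution. The automaton is therefore liberal, with waste at most $\delta$.

*Values.* Fix $\bar t$. Let $\Phi$ range over the choices of a face for each atom with arguments in $G_\delta(\bar t)$. Let $p_\Phi$ be the sum, over runs with output $\bar t$ whose choices agree with $\Phi$, of the product of their exit probabilities. If $\omega$ lies in the faces $\Phi$, then $p_\Phi$ at the coordinates of $\omega$ equals $P_\omega(\bar t)$. The selectors of each atom sum to $1$, so the value of the automaton at $\bar t$ is

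$$\sum_\Phi\Big(\prod_a s_{\Phi(a)}(a)\Big)\,p_\Phi .$$

Build the automaton for $P'$ likewise. Let $\mathcal A$ be the disjoint union, with a fresh initial state that copies the outgoing transitions of both initial states and negates the weights of the second.

Setting the selectors to $0$ and $1$ isolates each $\Phi$. So $\mathcal A(\bar t)=0$ exactly when $p_\Phi=p'_\Phi$ for every $\Phi$. Two rational functions are equal exactly when they agree on a nonempty open set, which gives the claim. ∎

**Remark 3.3.** The hypotheses of Proposition 3.2 are decidable. The construction simulates any program exactly up to its first repeated term. The arguments of that term stay in the store between its two computations, so finite memory suffices to detect it. For a liberal program, having a chain of $\delta+1$ wasted terms is a regular property of runs, by the encoding in the proof of Theorem 6.2.

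## 4 Register allocation for all schedules

This section encodes an output as a trace, independently of the run that builds it.

**Example 4.1.** Let $L(x,y,u)$ be the loop $\mathsf{while}\ p(x)\ \mathsf{do}\ (u\gets g(x);\ y\gets k(y,u);\ x\gets f(x))$. The commands

$$L(x,y,u);\,L(x',y',u)\qquad\text{and}\qquad L(x',y',v);\,L(x,y,u)$$

are equivalent once $u$ and $v$ are overwritten. The first puts all its temporary values in $u$. The second computes these values in another order. So the variables of one program need not give an encoding that the other respects.

### 4.1 Cuts and allocations

Fix $\bar t$ and write $G=G(\bar t)$. A *reader* of $u\in G$ is a node that has $u$ as an argument. Every node is a component of $\bar t$ or has a reader.

**Definition 4.2.** A *cut* is a subset $D\subseteq G$ that contains the inputs and is closed under subterms. A member of $D$ is *live* if it is a component of $\bar t$ or has a reader outside $D$. The cut is *narrow* if at most $N$ of its members are live.

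A *schedule* is an enumeration of the nodes in which every initial segment, together with the inputs, is a narrow cut.

A run of a liberal automaton with output $\bar t$ computes each node exactly once, and the order in which it does so is a schedule. Indeed, a term that leaves the store never returns, so all live terms are in the store.

Assume that $\bar t$ has a schedule. For nodes $u$ and $v$, write

$$u\prec v\quad\text{if every narrow cut that contains } v \text{ contains } u \text{ as a member that is not live.}$$

This relation is transitive. It is irreflexive, because $v$ is live in the initial segment of a schedule that ends at $v$. If $u\prec v$, then in every schedule $u$ precedes $v$, and no reader of $u$ comes after $v$.

An *allocation with $K$ lanes* is a function $\kappa$ from the nodes to $\{1,\dots,K\}$ whose fibres are totally ordered by $\prec$. This notion depends only on $\bar t$.

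**Lemma 4.3.** *Consider a rooted forest with at most $R$ roots and at most $R$ children per vertex. Every set $S$ of at least $(R+1)^\ell$ vertices contains $u_1,\dots,u_\ell$ for which there are pairwise disjoint downward paths, from vertices $a_i$ to $u_i$, such that each $a_i$ is $u_\ell$ or an ancestor of $u_\ell$.*

*Proof.* Some tree contains at least $(R+1)^{\ell-1}$ members of $S$. We show by induction that this suffices. For $\ell=1$, take a path with one vertex.

For $\ell>1$, let $a_1$ be the lowest common ancestor of these members. The subtree of some child of $a_1$ contains at least

$$\big((R+1)^{\ell-1}-1\big)/R\ \ge\ (R+1)^{\ell-2}$$

of them, and it does not contain them all. Choose $u_1$ among those outside this subtree, and continue inside it. ∎

**Theorem 4.4.** *There is a number $K$, computable from $N$ and $F$, such that every store with a schedule has an allocation with $K$ lanes.*

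*Proof.* Let $A\ge1$ bound the arities in $F$, and put

$$R=\max(N,A,|F|N^A),\qquad r=2N+1,\qquad \ell=N+1+A(R+1)^r,\qquad K=(R+1)^\ell .$$

Dilworth's theorem [9] partitions a finite poset into as many totally ordered sets as its largest antichain has elements. So it suffices to show that $\prec$ has no antichain of size $K$.

Fix a schedule. We define two forests on the nodes.

In the *backward forest*, the parent of $v$ is the last node in the schedule that is an argument of $v$. If there is none, $v$ is a root. When $v$ has parent $u$, all its arguments are live in the initial segment ending at $u$. So $u$ has at most $|F|N^A$ children. The same bound holds for the roots, whose arguments are inputs.

In the *forward forest*, the roots are the nodes that are components of $\bar t$. Every other node has one of its readers as parent. There are at most $N$ roots, and each node has at most $A$ children.

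Suppose that there is an antichain of size $K$. Apply Lemma 4.3 to it in the backward forest. We obtain members $u_1,\dots,u_\ell$ and disjoint paths $\beta_i$ from $a_i$ to $u_i$. Each $a_i$ is a subterm of $u_\ell$, and each edge of $\beta_i$ leads from a node to one of its readers.

For at least $A(R+1)^r$ indices $i<\ell$, the node $u_i$ is not a component of $\bar t$. For each of them, $u_i\not\prec u_\ell$ gives a narrow cut $D_i\ni u_\ell$ in which $u_i$ is absent or live. In either case, $u_i$ has a reader $c_i\notin D_i$.

A node reads at most $A$ others, so at least $(R+1)^r$ of the $c_i$ are distinct. Apply Lemma 4.3 to them in the forward forest, and reverse the paths. We obtain indices $i_1,\dots,i_r$ and disjoint paths $\gamma_j$ from $c_{i_j}$ to $b_j$. Their edges again lead to readers, and each $b_j$ has $c_{i_r}$ as a subterm.

Let $D=D_{i_r}$. It contains $u_\ell$, and hence every $a_i$. It omits $c_{i_r}$, and hence every $b_j$. The path formed by $\beta_{i_j}$ followed by $\gamma_j$ therefore starts in $D$ and ends outside it, so it contains a live member of $D$.

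A node lies on at most one $\beta$-path and at most one $\gamma$-path. Thus $D$ has at least $r/2>N$ live members, a contradiction. ∎

### 4.2 The trace of an output

Give each input a lane of its own, outside $\{1,\dots,K\}$. A *naming* is a function $\nu$ from the nodes to a set of *names*. Given an allocation $\kappa$ and a naming $\nu$, a node $v=f(u_1,\dots,u_k)$ has the *letter*

$$\big(\kappa(v);\ f;\ \kappa(u_1),\dots,\kappa(u_k);\ \nu(v)\big).$$

This letter *writes* the lane $\kappa(v)$ and *reads* the lanes $\kappa(u_i)$. Two letters are *independent* if they write different lanes and neither reads the lane that the other writes. We also use *end letters*, which are $N$-tuples of lanes and are independent of no letter. A *trace* is a word up to swapping adjacent independent letters.

The *word* of a schedule lists the letters of the nodes in order, followed by $(\kappa(t_1),\dots,\kappa(t_N))$.

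**Lemma 4.5.** *The words of all schedules of $\bar t$ belong to one trace $\tau(\bar t,\kappa,\nu)$. This trace determines $\bar t$, $\kappa$ and $\nu$.*

*Proof.* For the first claim, it suffices that any two nodes $v\ne v'$ with dependent letters occur in the same order in all schedules. If they share a lane, they are comparable under $\prec$.

Otherwise, say that $v'$ has an argument $u$ in the lane of $v$. If $v=u$ or $v\prec u$, then $v$ always precedes $v'$. If $u\prec v$, then $v'$ always precedes $v$, since it is a reader of $u$.

For the second claim, execute the word on a machine with one cell per lane and the inputs in their own cells. A node $u$ is overwritten only by a node $v$ with $u\prec v$. No reader of $u$ comes after this $v$, and $u$ is not a component of $\bar t$. So each letter finds its correct arguments, and the end letter finds $\bar t$.

The machine thus recovers $\bar t$ and every node, with its lane and name. Swapping independent letters does not change what it recovers. ∎

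## 5 Few names suffice

This section compresses the weights. Let $\mathcal A$ be a liberal term automaton with $m$ states and waste at most $\delta$. Fix $\bar t$ of size $n\ge1$ with $\mathcal A(\bar t)\ne0$. Some run has output $\bar t$, so Theorem 4.4 gives an allocation $\kappa$. Logarithms are in base $2$.

Extend a naming $\nu$ to all of $\mathbb T$. Put $\nu(x_i)=x_i$ and, for terms outside $G(\bar t)$,

$$\nu(f(w_1,\dots,w_k))=f(\nu(w_1),\dots,\nu(w_k)),$$

a formal term over names and inputs. Call $\nu$ *good* if $\mathcal A(\bar t)^\nu\ne0$.

An injective naming has an injective extension, so it is good. Renaming bijectively preserves goodness. If a naming is not good, identifying some of its names does not make it good.

Put $W=m\,h(n)^{2N}$. An *interval* is a set of consecutive nodes of one lane, in the order $\prec$.

**Lemma 5.1.** *Let $I_1$ be an interval immediately followed by an interval $I_2$, and let $\nu$ be good. Suppose that $a$ chosen names occur only on $I_1$, and $b$ chosen names occur only on $I_2$. If identifying any name of the first group with any name of the second destroys goodness, then $\min(a,b)\le\log W$.*

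*Proof.* Let $\Pi$ be the set of these $a+b$ names. For each $a$-element set $S\subseteq\Pi$, fix a bijection from the first group to $S$. For each $b$-element set $T\subseteq\Pi$, fix a bijection from the second group to $T$. Applying both to $\nu$ gives a naming $\nu_{S,T}$. Consider the matrix

$$M_{S,T}=\mathcal A(\bar t)^{\nu_{S,T}}$$

over the fraction field.

If $S$ and $T$ are disjoint, then $\nu_{S,T}$ is a bijective renaming of $\nu$, and the entry is nonzero. Otherwise $\nu_{S,T}$ identifies a name of the first group with one of the second, and the entry is zero. Each row and each column has exactly one nonzero entry, so

$$\operatorname{rank}M=\binom{a+b}{a}\ge2^{\min(a,b)} .$$

For an upper bound, split each run with output $\bar t$ just after it computes the last node of $I_1$. Let $\gamma$ be the state and store at that moment. There are at most $m\,h(n)^N$ possibilities for $\gamma$. Any such prefix ending in $\gamma$ and any such suffix starting from $\gamma$ combine into a run with output $\bar t$. Hence

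$$\mathcal A(\bar t)=\sum_\gamma\alpha_\gamma\beta_\gamma,$$

where $\alpha_\gamma$ and $\beta_\gamma$ sum the weights of the prefixes and the suffixes.

All runs compute a lane in the same order. So no prefix computes a node of $I_2$, and no suffix computes a node of $I_1$.

It follows that the image of $\alpha_\gamma$ under $\nu_{S,T}$ depends only on $S$. So does the image $\eta$ of the store of $\gamma$. Every term stored during a suffix is in the store of $\gamma$, is a node outside $I_1$, or is a wasted term built from terms stored earlier. The image of $\beta_\gamma$ therefore depends only on $\eta$ and $T$.

At most $n$ names are in use, so there are at most $h(n)^N$ possibilities for $\eta$. Grouping by $(\gamma,\eta)$ writes $M$ as a sum of at most $W$ matrices of rank at most one. ∎

**Theorem 5.2.** *There is a good naming with at most $K\,(1+\lceil\log n\rceil\log W)$ names.*

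*Proof.* We prove the following by induction on the size of a nonempty interval $I$. Suppose that $\nu$ is good and that no node of $I$ shares its name with another node. Then $\nu$ can be changed on $I$, using only names that occurred on $I$, so that it stays good and uses at most $1+\lceil\log|I|\rceil\log W$ names there.

This is immediate for $|I|=1$. Otherwise, split $I$ into consecutive halves $I_1$ and $I_2$, and apply the induction hypothesis to each in turn. They now use disjoint sets of names, of sizes $n_1$ and $n_2$.

As long as goodness allows it, identify a name that occurs only on $I_1$ with one that occurs only on $I_2$. This changes neither $n_1$ nor $n_2$. When the process stops, let $a$ names occur only on $I_1$ and $b$ only on $I_2$. By Lemma 5.1, the number of names on $I$ is

$$n_1+b=n_2+a\le\max(n_1,n_2)+\min(a,b)\le\max(n_1,n_2)+\log W .$$

This completes the induction. Start from an injective naming and apply the claim to each lane. ∎

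## 6 Deciding equivalence

This section bounds the size of a least counterexample. We recall the result on traces that we need, with its short proof.

**Lemma 6.1** ([13, 27]). *Consider an automaton with $s$ states, weighted in a field $\mathbb K$, in which every transition reads one letter of an alphabet with an independence relation. The coefficient of a trace is the total weight of the accepting paths whose words belong to it. If some trace has a nonzero coefficient, then so does one of length less than $s$.*

*Proof.* The projections onto pairs of dependent letters, equal letters included, embed the monoid of traces in a product of free monoids [8]. It therefore embeds in a product $\Gamma$ of free groups. This group has a total order invariant on both sides, so $\mathbb K[\Gamma]$ embeds in a division ring [19].

Let $\alpha$, $M$ and $\beta$ be the initial vector, transition matrix and final vector over that ring. Then $\alpha M^j\beta$ is the sum of the traces of length $j$ with their coefficients. The left spans of $\alpha,\dots,\alpha M^j$ increase strictly until they become stationary, which happens by $j=s-1$. So if $\alpha M^j\beta=0$ for all $j<s$, it is zero for all $j$. ∎

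**Theorem 6.2.** *There is a number $C$, computable from $N$, $F$ and $\delta$, with the following property. Let $\mathcal A$ be a liberal term automaton with $m\ge2$ states and waste at most $\delta$. If $\mathcal A$ is not identically zero, then $\mathcal A(\bar t)\ne0$ for some $\bar t$ of size at most $Cm(\log m)^C$.*

*Proof.* The proof has three parts.

*Checking allocations.* Annotate each step of a run with a lane in $\{1,\dots,K\}$ or with the mark *wasted*. Call the annotation *correct* if exactly the wasted terms are marked, and the lanes form an allocation of the output.

Correctness is a monadic second-order property of the word of annotated steps, followed by the final copy. Indeed, by following copies, a formula can say that the term computed at one position is the $j$-th argument of the term computed at another, or is the $j$-th component of the output. The same holds for each of the $N$ inputs. The nodes are the positions from which an output component is reachable. Since the run is liberal, distinct positions compute distinct terms, so these formulas describe $G(\bar t)$ exactly. Cuts, liveness, narrowness and $\prec$ are then definable by quantifying over sets.

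By Büchi's theorem [5], a deterministic finite automaton $\mathcal C$ checks correctness. It is computable from $N$ and $F$.

*An automaton on traces.* For $\theta\ge1$, define an automaton $\mathcal A_\theta$ that simulates $\mathcal A$ together with $\mathcal C$. It guesses the annotation, and a name in $\{1,\dots,\theta\}$ for each step not marked as wasted. For each variable it remembers the lane or mark of the stored term. It also remembers the image of that term under the naming, which is a term of depth at most $\delta$ over names and inputs. It blocks if this depth is exceeded, or if an unmarked step has a marked argument.

An unmarked step reads the letter of its node, and a marked step reads nothing. A final transition reads the end letter, provided that $\mathcal C$ accepts. Weights are those of $\mathcal A$, evaluated on the remembered images. They lie in the fraction field of $\mathcal R(S)$, where $S$ is the set of terms over names and inputs.

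The automaton has at most $C_1m\,h(\theta)^N$ states, with $C_1$ computable from $N$ and $F$. Its accepting paths are exactly the runs of $\mathcal A$ together with an allocation and a naming of their output. By Lemma 4.5, the paths with trace $\tau(\bar t,\kappa,\nu)$ correspond to *all* runs with output $\bar t$, each taken once. Hence

$$\text{the coefficient of }\tau(\bar t,\kappa,\nu)\text{ in }\mathcal A_\theta\text{ is }\mathcal A(\bar t)^\nu, \tag{2}$$

and every other coefficient is zero.

Remove the states that lie on no accepting path. No cycle of silent transitions remains, since it would give arbitrarily long runs with the same output. So silent transitions can be eliminated without adding states, and Lemma 6.1 applies.

*The least counterexample.* Let $n$ be the least size of a store $\bar t$ with $\mathcal A(\bar t)\ne0$. We may assume $n\ge m$. By Theorem 5.2, $\bar t$ has a good naming with $\theta\le C_2(\log n)^2$ names. By (2), $\mathcal A_\theta$ has a nonzero coefficient.

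Lemma 6.1 gives a nonzero coefficient at a trace $\tau(\bar t',\kappa',\nu')$ of length less than $C_1m\,h(\theta)^N$. By (2) again, $\mathcal A(\bar t')^{\nu'}\ne0$, and so $\mathcal A(\bar t')\ne0$. Minimality of $n$ yields

$$n<C_1m\,h\big(C_2(\log n)^2\big)^N\le C_3\,m\,(\log n)^{C_3}.$$

Since $(\log n)^{C_3}\le C_4\sqrt n$, we get $n\le(C_3C_4m)^2$. Substituting this in the logarithm gives the stated bound. All the constants are computable from $N$, $F$ and $\delta$. ∎

*Proof of Theorem 1.1.* Let $P$ and $P'$ be frugal. Using Remark 3.3, search for a $\delta$ such that $P^\delta$ and $P'^{\,\delta}$ are liberal with waste at most $\delta$. The search terminates by Lemma 2.5. By that lemma and Lemma 2.2, these programs are equivalent exactly when $P$ and $P'$ are.

Construct the automaton $\mathcal A$ of Proposition 3.2. The programs are equivalent exactly when $\mathcal A$ is identically zero. By Theorem 6.2, it suffices to check this on the finitely many stores up to a computable size. Each $\mathcal A(\bar t)$ is a computable rational function, so each check is effective. ∎

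The reductions increase the size of programs only by a constant factor once the parameters are fixed. So they also give the following bound.

**Corollary 6.3.** *Fix $N$, $F$, $B$ and $\delta$. Two inequivalent programs of size at most $m$, with rework and waste at most $\delta$, differ in the probability of some output of size $m(\log m)^{O(1)}$ under some valuation.*

The constants obtained from our proof are very large.

**Remark 6.4 (Limits).** Two known results show that the theorem cannot be extended freely.

*Rework must be restricted.* A deterministic one-way two-head automaton is simulated by $x_2\gets x_1$, followed by assignments $x_i\gets f(x_i)$ and total deterministic tests that read the tape [17]. This program has waste $0$. It is equivalent to $\mathsf{abort}$ exactly when the automaton accepts nothing, which is undecidable [22].

*The relational semantics is different.* With a nondeterministic guard, assignments $x_1\gets a(x_1)$ and $x_2\gets b(x_2)$ for unary generators $a,b$ express all rational relations on words. These programs are liberal with waste $0$, and equality of rational relations is undecidable [10].

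Thus, among the semantics considered in [4], equivalence of frugal programs is decidable for partial functions and for discrete and measurable kernels, and undecidable for relations.

## 7 Conclusions and future work

We have decided equivalence of frugal programs, for deterministic and probabilistic guards alike. The output of a run fixes its dataflow, and the dataflow has one allocation for all schedules (Section 4). Tests and short discarded computations are recorded by few names (Section 5).

**Unbounded waste.** The remaining case of Paterson's problem is that of long computations that only steer control flow. Theorem 4.4 uses that every node leads to the output. A discarded computation can instead be postponed past arbitrarily many others, and if it is long, its values have no short names. One could try to evaluate such computations in small matrices. This leads to the question whether small branching programs can compute matrix identities, studied by Bogdanov and Wee [2].

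**Sampling and axioms.** We have not treated states or command generators. Repeated sampling creates many values from the same arguments, which breaks the degree bound on the backward forest. It also remains to find which additional laws would make the axioms of imperative categories complete for frugal programs.
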